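# Gluing infinitely many instantons by one contraction in the sup norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto proved that infinitely many instantons can be glued over an infinite connected sum, and that the resulting anti-self-dual connections determine their gluing parameters up to the centre. We give a short proof. On each neck we add the two connection forms and cut them off only at the far ends. The anti-self-duality equation then follows from a system on the closed summands whose coupling is algebraic and pointwise small. One elementary estimate in the sup norm gives both existence and the dependence on the gluing parameters.

## 1. The theorem

Let $G$ be $SU(2)$ or $SO(3)$, with centre $Z$. Matrices carry the Hilbert–Schmidt norm, which is invariant under multiplication by $G$. For each $i\in\mathbb Z$, suppose given:

- a closed connected oriented Riemannian 4-manifold $X_i$;
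- distinct points $x_i^L,x_i^R\in X_i$ near which the metric is flat;
- a principal $G$-bundle $E_i\to X_i$ with a smooth anti-self-dual (ASD) connection $A_i$.

We assume that each $A_i$ is *regular*: its stabilizer in the gauge group is $Z$, and $d_{A_i}^+:\Omega^1(\operatorname{ad}E_i)\to\Omega^+(\operatorname{ad}E_i)$ is onto. This includes the irreducible acyclic connections of [T1]. As in [T1], we assume that only finitely many distinct data $(X_i,x_i^L,x_i^R,E_i,A_i)$ occur.

Multiply all metrics by one constant so that the marked points are the centres of disjoint closed Euclidean unit balls. This changes the norms and the parameter $\lambda$ below only by fixed factors. Trivialize $E_i$ over these balls by radial parallel transport for $A_i$. For $0<\lambda\le 1/16$ put

$$r=\sqrt\lambda,\qquad R_i=\min\bigl(1,\operatorname{dist}(\cdot,\{x_i^L,x_i^R\})\bigr),\qquad V_i=\{R_i>\lambda\}\subset X_i .$$

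Let $\xi$ and $\eta$ be oriented Euclidean coordinates centred at $x_i^R$ and $x_{i+1}^L$. The connected sum $X=\sharp_iX_i$ is obtained from the $V_i$ by identifying the annuli $\lambda<|\xi|<1$ and $\lambda<|\eta|<1$ through

$$\eta=\lambda\bar\xi/|\xi|^2,$$

where the bar is a reflection. We call the identified annuli *necks*. The identification preserves orientation and conformal structure, so anti-self-duality makes sense on $X$.

A *gluing parameter* is a sequence $\rho=(\rho_i)\in G^{\mathbb Z}$. It defines a bundle $E(\rho)\to X$, with constant transition function $\rho_i$ from the trivialization of $E_i$ to that of $E_{i+1}$. Write $\|\rho-\rho'\|=\sup_i|\rho_i-\rho_i'|$.

Tsukamoto describes the same $X$ and $E(\rho)$ using the smaller open sets

$$U_i=\{R_i>0.9\,r/N\},\qquad 1\le N\le 0.9/r,$$

which still cover $X$. The parameter $N$ plays no part in our construction.

Throughout, $C$ denotes a constant depending only on the finite set of data. Auxiliary choices on the summands are made once for each distinct datum.

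**Theorem.** *For all sufficiently small $\lambda$ there are smooth ASD connections $A(\rho)$ on $E(\rho)$, one for each $\rho\in G^{\mathbb Z}$, with the following properties.*

**(a)** *On $V_i$, in the metric of $X_i$, we have $|A(\rho)-A_i|\le C(\lambda+\lambda^2R_i^{-3})$. Consequently*

$$\|A(\rho)-A_i\|_{L^q(U_i)}\le CN^3\lambda^{1/2+2/q}\qquad(4\le q\le\infty).$$

**(b)** *If infinitely many $A_i$ are non-flat, then $\|F(A(\rho))\|_{L^2(X)}=\infty$.*

**(c)** *$A(\rho)$ and $A(\rho')$ are gauge equivalent if and only if $\rho_i'\in Z\rho_i$ for all $i$.*

In (c), any smooth bundle isomorphism covering the identity is allowed. No condition is imposed at infinity.

Given $N$, $p\ge1$ and $\varepsilon>0$, the case $q=\infty$ of (a) gives $\|A(\rho)-A_i\|_{L^p(U_i)}<\varepsilon$ for all $i$ and $\rho$ once $\lambda$ is small. The theorem therefore contains both main theorems of [T1], Theorems 2.7 and 2.8. It also contains the rate in [T1, Theorem 4.3], proved there for $12<q<\infty$.

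## 2. Earlier proofs and what is new

The theorem is due to Tsukamoto [T1], whose proof extends Donaldson's alternating method [D]. It uses Green kernel estimates between shells in the necks and an iteration alternating between even and odd summands. For (c), it differentiates every stage of that iteration in $\rho$ and solves a system of recurrence inequalities.

The standard alternative is the method of Donaldson and Kronheimer [DK, §7.2]. One flattens the connections near the marked points, patches right inverses with logarithmic cutoffs in integral norms, corrects the result to a right inverse on the glued manifold, and then solves the nonlinear equation. Later infinite gluing constructions also correct a global approximate solution: see [T2] for connected sums of spheres, [MT, §6] for the cylinder, and [G] for pseudoholomorphic curves.

The contribution here is a simpler proof. Cutting off a connection form at distance comparable to $r$ from a marked point produces a curvature error of order one in the sup norm. We instead carry each connection form across the whole neck, and cut it off at unit distance inside the *neighbouring* summand. The error is then $O(\lambda)$ pointwise. Its Lipschitz constant is $O(\sqrt\lambda)$ in the unknowns and $O(\lambda)$ in $\rho$.

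As a result:

- No linear operator on $X$ is inverted. We use only fixed right inverses on the closed summands, independent of $\lambda$ and $\rho$.
- No kernel estimates, logarithmic cutoffs, weighted spaces or Sobolev inequalities on degenerating domains are needed.
- The contraction estimate already contains the dependence on $\rho$, so nothing is differentiated in $\rho$.

The proof also gives the pointwise bound in (a), which is not in [T1]. Sections 3 and 4 contain the entire proof. Section 5 adds the larger family announced without proof in [T1, Remark 5.4].

Two ideas are borrowed. Replacing a gluing equation by coupled equations on the pieces is a device of Hutchings and Taubes [HT]; Feehan and Leness [FL] also take connections on the summands as unknowns. The final absorption argument in Section 4 is that of [D, Lemma 4.31] and [T1, §5], carried out in the sup norm.

The only PDE theory we quote is the following textbook material on a closed 4-manifold (see [DK, Appendix]).

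- An injective self-adjoint elliptic operator of order two is an isomorphism $W^{m+2,5}\to W^{m,5}$ for every $m\ge0$.
- For $m\ge1$, the space $W^{m,5}$ is closed under products and embeds in $C^{m-1}$.

## 3. The construction

Since $d_{A_i}^+$ is onto, the self-adjoint elliptic operator $\Delta_i=d_{A_i}^+(d_{A_i}^+)^*$ is injective. Hence $P_i=(d_{A_i}^+)^*\Delta_i^{-1}$ is a right inverse of $d_{A_i}^+$, bounded from $W^{m,5}$ to $W^{m+1,5}$. Taking $m=0$ gives

$$\|P_i\phi\|_{C^0(X_i)}\le C\|\phi\|_{C^0(X_i)}. \tag{1}$$

### 3.1. Adding connections

Our unknown is a sequence $b=(b_i)$, where $b_i$ is a continuous $\operatorname{ad}E_i$-valued 1-form on the closed manifold $X_i$. We work in the Banach space of such sequences with

$$\|b\|=\sup_i\|b_i\|_{C^0(X_i)}<\infty .$$

Consider the neck between $X_i$ and $X_{i+1}$. Let $\alpha$ and $\beta$ be the connection forms of $A_i$ and $A_{i+1}$ in their radial trivializations. They are smooth and vanish at the centres, so in their own metrics $|\alpha|\le C|\xi|$ and $|\beta|\le C|\eta|$. In the trivialization of $E_i$, the connections $A_i+b_i$ and $A_{i+1}+b_{i+1}$ have connection forms

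$$u=\alpha+b_i,\qquad v=\rho_i^{-1}(\beta+b_{i+1})\rho_i .$$

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Put

$$s=\chi(|\eta|),\qquad t=\chi(|\xi|).$$

The form $su+tv$ equals $u$ near the end $|\xi|=1$ of the neck, and equals $v$ near the end $|\eta|=1$. We can therefore define a connection $A(\rho,b)$ on $E(\rho)$ to be $su+tv$ on each neck and $A_i+b_i$ on the rest of $V_i$.

For smooth $b$, expanding $F(\omega)=d\omega+\omega\wedge\omega$ gives

$$F^+(su+tv)=sF^+(u)+tF^+(v)+I, \tag{2}$$

where

$$I=\bigl(ds\wedge u+dt\wedge v+(s^2-s)\,u\wedge u+(t^2-t)\,v\wedge v+st\,(u\wedge v+v\wedge u)\bigr)^+ .$$

The interaction $I=I(\rho,b)$ contains no derivatives of $b$, so it is defined for continuous $b$. It vanishes near the ends of each neck, and we extend it by zero to an $\operatorname{ad}E(\rho)$-valued form on $X$.

Passing to the trivialization of $E_{i+1}$ conjugates $u$, $v$ and $I$ by the constant $\rho_i$. The construction is thus symmetric in the two sides of a neck, with $\rho_i^{-1}$ in place of $\rho_i$. In estimates on $X_i$ it suffices to treat the neck at $x_i^R$.

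Choose any smooth partition of unity $(\theta_i)$ on $X$, independent of $\rho$, subordinate to the open cover $(\{R_i>r/2\})_{i\in\mathbb Z}$. Then $\theta_iI$ extends by zero to a continuous form on $X_i$. Define

$$T_\rho(b)_i=-P_i\bigl((b_i\wedge b_i)^++\theta_i\,I(\rho,b)\bigr). \tag{3}$$

**Lemma 1.** *If $b=T_\rho(b)$, then $A(\rho,b)$ is smooth and ASD.*

*Proof.* The argument of $P_i$ in (3) is continuous, so every $b_i$ lies in $W^{1,5}$. That argument is a polynomial, with smooth coefficients, in $b_i$ and the pull-backs of $b_{i\pm1}$. If all $b_i$ lie in $W^{m,5}$ with $m\ge1$, it follows that they all lie in $W^{m+1,5}$. So they are smooth.

Applying $d_{A_i}^+$ to $b_i=T_\rho(b)_i$ gives

$$F^+(A_i+b_i)=-\theta_iI\quad\text{on }X_i .$$

Off the necks this is zero. On a neck, $\theta_i\ne0$ implies $|\eta|<2r\le1/2$, so $s\theta_i=\theta_i$. Likewise $t\theta_{i+1}=\theta_{i+1}$. By (2),

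$$F^+(su+tv)=-\theta_iI-\theta_{i+1}I+I=0.\qquad\square$$

### 3.2. The estimate

We now measure forms on the neck in the metric of $X_i$. The norm of a 1-form in this metric is $w$ times its norm in the metric of $X_{i+1}$, where

$$w=\lambda/|\xi|^2=|\eta|/|\xi|$$

is the conformal factor of the inversion. Let primes denote the objects built from a second pair $(\rho',b')$. The definition of $v$ gives, on the whole neck,

$$|v|\le Cw\,(|\eta|+\|b\|),\qquad |v-v'|\le Cw\bigl(\|b-b'\|+(|\eta|+\|b\|)\,\|\rho-\rho'\|\bigr). \tag{4}$$

**Lemma 2.** *Let $r\le\delta\le1$ and $\|b\|,\|b'\|\le\delta$. Put $D=\|b-b'\|+\delta\|\rho-\rho'\|$. Then*

$$\|T_\rho(b)\|\le C\delta^2,\qquad \|T_\rho(b)-T_{\rho'}(b')\|\le C\delta D .$$

*Proof.* The term $(b_i\wedge b_i)^+$ satisfies both bounds pointwise. By (1), it remains to bound $I$ and $I-I'$ where $|\xi|>r/2$. There $|\eta|<2r$, so $s=1$ and

$$I=\bigl(dt\wedge v+(t^2-t)\,v\wedge v+t\,(u\wedge v+v\wedge u)\bigr)^+ .$$

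In this region $w\le4$ and $w|\xi|=|\eta|\le2\delta$. Hence

$$w\,(|\xi|+\delta)\le6\delta. \tag{5}$$

By (4) and the definition of $u$,

$$|v|\le Cw\delta,\qquad |v-v'|\le CwD,\qquad |u-u'|\le D. \tag{6}$$

The form $dt$ is bounded by $C$ and supported in $|\xi|\ge1/2$. So each of $dt,u,u',v,v'$ has norm at most $C(|\xi|+\delta)$. Every term of $I$ contains a factor $v$, and (5) and (6) give

$$|I|\le C(|\xi|+\delta)\,|v|\le C\delta^2,$$

$$|I-I'|\le C(|\xi|+\delta)\,|v-v'|+C|v|\,|u-u'|\le C\delta D.\qquad\square$$

### 3.3. Proof of (a) and (b)

Take $\delta=r$. For small $\lambda$, Lemma 2 shows that $T_\rho$ maps the ball $\|b\|\le r$ to itself with Lipschitz constant at most $1/2$. Let $b(\rho)$ be its fixed point, and define

$$A(\rho)=A(\rho,b(\rho)).$$

This connection is smooth and ASD by Lemma 1. Applying Lemma 2 to the fixed points gives

$$\|b(\rho)\|\le C\lambda,\qquad \|b(\rho)-b(\rho')\|\le C\lambda\,\|\rho-\rho'\|. \tag{7}$$

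**Proof of (a).** On $V_i$ put $a_i=A(\rho)-A_i$ and $a_i'=A(\rho')-A_i$. Off the necks $a_i=b_i$. On the neck at $x_i^R$,

$$a_i=(s-1)\alpha+sb_i+tv. \tag{8}$$

The first term is independent of $\rho$. It is supported in $|\xi|\le2\lambda$, so its norm is at most $C\lambda$. For the other terms use (4) and (7), noting that $\lambda<|\eta|$ and $w|\eta|=\lambda^2|\xi|^{-3}$. We obtain

$$|a_i|\le C(\lambda+\lambda^2R_i^{-3}),\qquad |a_i-a_i'|\le C(\lambda+\lambda^2R_i^{-3})\,\|\rho-\rho'\|. \tag{9}$$

For $4\le q\le\infty$ we have $\|R_i^{-3}\|_{L^q(U_i)}\le C(r/N)^{4/q-3}$, by polar coordinates, and $\lambda\le r^{1+4/q}$. This proves (a). $\square$

From now on we use the compact pieces

$$M_i=\{R_i\ge r\}.$$

They cover $X$ and have disjoint interiors. The pieces $M_i$ and $M_{i+1}$ meet in the sphere $|\xi|=|\eta|=r$. By (9),

$$|a_i|,\ |a_i'|\le Cr,\qquad |a_i-a_i'|\le Cr\,\|\rho-\rho'\|\qquad\text{on }M_i. \tag{10}$$

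**Proof of (b).** For each non-flat $A_i$, fix a smooth $\operatorname{ad}E_i$-valued 2-form $\phi_i$, supported away from the marked points, with $\langle F(A_i),\phi_i\rangle_{L^2}=2$. For small $\lambda$ its support lies in the interior of $M_i$, and (10) gives

$$\langle F(A(\rho)),\phi_i\rangle=2+\langle a_i,d_{A_i}^*\phi_i\rangle+\langle a_i\wedge a_i,\phi_i\rangle\ge2-Cr\ge1 .$$

Thus $\|F(A(\rho))\|_{L^2(M_i)}\ge1/C$ for infinitely many $i$. $\square$

## 4. Gauge equivalence

We regard gauge transformations as sections of the endomorphism bundle associated with the defining representation of $G$. Inequalities like the next one are standard (compare [D, Lemma 4.31] and [MT, §3]). In the sup norm, parallel transport gives a direct proof.

**Lemma 3.** *For small $\lambda$ and every smooth gauge transformation $g$ of $E_i|_{M_i}$, there is $z\in Z$ with*

$$\sup_{M_i}|g-z|\le C\sup_{M_i}|d_{A_i}g| .$$

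*Proof.* Fix a point $y\in X_i$ outside the unit balls, and a frame at $y$. The centralizer in $G$ of the holonomy group of $A_i$ is the stabilizer of $A_i$, which is $Z$. Choose loops at $y$ whose holonomies $\tau_1,\dots,\tau_n$ form a basis of the linear span of the holonomy group. This property survives small perturbations of the loops. We may therefore assume that they miss the marked points, and so lie in $M_i$ for small $\lambda$.

The stabilizer of $(\tau_1,\dots,\tau_n)$ under conjugation is $Z$. The orbit map $k\mapsto(k\tau_jk^{-1})_j$ is then a smooth embedding of the compact manifold $G/Z$ in a Euclidean space, and hence is bi-Lipschitz. So for $k\in G$,

$$\operatorname{dist}(k,Z)\le C\max_j|k\tau_jk^{-1}-\tau_j|=C\max_j|k-\tau_jk\tau_j^{-1}| .$$

Put $m=\sup_{M_i}|d_{A_i}g|$. The parallel transport of $g(y)$ round the $j$th loop is $\tau_jg(y)\tau_j^{-1}$. It differs from $g(y)$ by at most $m$ times the length of the loop. Hence $|g(y)-z|\le Cm$ for some $z\in Z$.

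Every point of $M_i$ is joined to $y$ by a path in $M_i$ of length at most $C$: move radially out of the unit balls, then travel in their fixed connected complement. Integrating $d_{A_i}(g-z)=d_{A_i}g$ along this path finishes the proof. $\square$

**Proof of (c).** For any sequence $z_i\in Z$, multiplication by $z_i$ on $E_i$ defines an isomorphism $E(\rho)\to E(\tilde\rho)$, where $\tilde\rho_i=z_{i+1}\rho_iz_i^{-1}$. It carries $A(\rho)$ to $A(\tilde\rho)$, because $\rho$ enters (3) and (8) only through conjugation. Every $\tilde\rho$ with all $\tilde\rho_i\in Z\rho_i$ arises in this way, by solving recursively from $z_0=1$. This proves the "if" part.

Conversely, suppose that $g:E(\rho)\to E(\rho')$ carries $A(\rho)$ to $A(\rho')$. Its restrictions $g_i$ to $M_i$ satisfy

$$d_{A_i}g_i=g_ia_i-a_i'g_i=(g_i-1)a_i-a_i'(g_i-1)+(a_i-a_i'). \tag{11}$$

Compose $g$ with one of the central isomorphisms above, which changes $\rho'$ only by central factors. We may then assume that Lemma 3 holds for every $g_i$ with $z=1$. Put

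$$\mu=\sup_i\sup_{M_i}|g_i-1|.$$

This is finite because $G$ is compact. On the sphere $M_i\cap M_{i+1}$ we have $g_{i+1}\rho_i=\rho_i'g_i$, that is,

$$\rho_i'-\rho_i=(g_{i+1}-1)\rho_i-\rho_i'(g_i-1).$$

Hence $\|\rho-\rho'\|\le2\mu$. Lemma 3, (11) and (10) now give

$$\mu\le Cr\mu+Cr\|\rho-\rho'\|\le3Cr\mu .$$

For small $\lambda$ this forces $\mu=0$, and so $\rho=\rho'$. $\square$

This completes the proof of the theorem.

## 5. Complement: deforming the summands

Let $H_i=\ker(d_{A_i}^*+d_{A_i}^+)\subset\Omega^1(\operatorname{ad}E_i)$. This space is finite-dimensional, and is zero in the acyclic case.

**Proposition.** *There is $\delta>0$ such that, for all small $\lambda$, the family $A(\rho)$ extends to a family of smooth ASD connections $A(\rho;h)$ on $E(\rho)$, indexed by $h\in\prod_iH_i$ with $\|h\|\le\delta/2$. Two of them, $A(\rho;h)$ and $A(\rho';h')$, are gauge equivalent if and only if $h=h'$ and $\rho_i'\in Z\rho_i$ for all $i$.*

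*Proof.* Take $\delta$ small and $r\le\delta$. The constants below do not depend on $\delta$. By Lemma 2, the map $b\mapsto h+T_\rho(b)$ is a contraction of the ball $\|b\|\le\delta$. Let $b$ be its fixed point and put $A(\rho;h)=A(\rho,b)$. The proof of Lemma 1 applies, since $h_i$ is smooth and $d_{A_i}^+h_i=0$. Uniqueness of the fixed point gives $A(\rho;0)=A(\rho)$. The "if" part follows as before.

For the converse, put $f_i=h_i-h_i'$, $e=\|h-h'\|$ and $K=\|\rho-\rho'\|$. Lemma 2 gives $\|b-b'-f\|\le C\delta D$, and hence $D\le C(e+\delta K)$. Define $a_i,a_i'$ as before. On $M_i$, (6) and (8) give

$$|a_i|,\ |a_i'|\le C\delta,\qquad |a_i-a_i'-f_i|\le C(\delta+\lambda R_i^{-2})(e+\delta K).$$

In particular $|a_i-a_i'|\le C(e+\delta K)$ there.

Normalize a gauge equivalence $g$ as in Section 4. The argument there gives $K\le2\mu$ and $\mu\le C(\delta\mu+e)$. So $\mu,K\le Ce$, and (11) yields

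$$|d_{A_i}(g_i-1)-f_i|\le C(\delta+\lambda R_i^{-2})\,e\qquad\text{on }M_i .$$

Pair $d_{A_i}(g_i-1)-f_i$ with $f_i$ and integrate over $M_i$. Since $d_{A_i}^*f_i=0$, the term $d_{A_i}(g_i-1)$ contributes only a boundary integral, of size at most $Cr^3\mu e$. The function $R_i^{-2}$ is integrable on $X_i$, and $X_i\setminus M_i$ has volume at most $Cr^4$. Therefore

$$\|f_i\|_{L^2(X_i)}^2\le C(\delta+\lambda+r^3+r^4)\,e^2\le C\delta e^2 .$$

The $L^2$ and sup norms are equivalent on $H_i$, so $e^2\le C\delta e^2$. For small $\delta$ this gives $e=0$, and then $K=0$. $\square$
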